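# A short proof of the optimality conditions for a Navier–Stokes–Cahn–Hilliard membrane model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Signori and Wu proved the existence of optimal controls, and first-order optimality conditions, for the planar Navier–Stokes equations coupled to a sixth-order Cahn–Hilliard equation. We give a short proof of their theorems, including the well-posedness of the state system. One estimate for the linearized operator, with constants controlled by the energy, gives existence, uniqueness, stability and differentiability together. The proof also covers variable mobility and, when the mobility is constant, all initial data of finite energy.

## 1. Results

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain, $Q=\Omega\times(0,T)$, $\eta\in\mathbb R$ and $f=F'$. Write $Dv$ for the symmetric gradient. The state $y=(v,\varphi)$ solves

$$
\begin{aligned}
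&\partial_tv+(v\cdot\nabla)v-\operatorname{div}(2\nu(\varphi)Dv)+\nabla p=\mu\nabla\varphi+u,\qquad \operatorname{div}v=0,\\
&\partial_t\varphi+v\cdot\nabla\varphi=\operatorname{div}(m(\varphi)\nabla\mu),\\
&\mu=-\Delta\omega+(f'(\varphi)+\eta)\omega,\qquad \omega=-\Delta\varphi+f(\varphi),\\
&v=0,\quad \partial_n\varphi=\partial_n\Delta\varphi=\partial_n\mu=0\ \text{ on }\partial\Omega,\qquad y(0)=y_0=(v_0,\varphi_0).
\end{aligned}\tag{1}
$$

Given $\alpha_i\ge0$, $\varphi_Q\in L^2(Q)$ and $\varphi_\Omega\in L^2(\Omega)$, we minimize

$$
J(u)=\frac{\alpha_1}2\int_Q|\varphi-\varphi_Q|^2+\frac{\alpha_2}2\int_\Omega|\varphi(T)-\varphi_\Omega|^2+\frac{\alpha_3}2\int_Q|u|^2
$$

over a nonempty, bounded, closed, convex set $U_{\rm ad}\subset L^2(Q)^2$. The box constraints of [SW] are a special case.

**Hypotheses.** We assume that $\nu\in C^1$, $m\in C^2$, $\nu\ge\nu_*>0$, $m\ge m_*>0$, and that $F\in C^5$ satisfies

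$$
f'\ge-c_F,\qquad \frac{F(s)}{s^2}\to+\infty,\qquad\frac{sf(s)-2F(s)}{s^2}\to+\infty\qquad(|s|\to\infty).\tag{2}
$$

These conditions follow from (A1)–(A3) of [SW], with "five times differentiable" read as $C^5$. The remark after Lemma 4 allows $F^{(5)}$ to be merely locally bounded, which the bound in [SW, Theorem 2.4] presupposes.

**Spaces.** Let $P$ be the Leray projection, $A=-P\Delta$ the Stokes operator, and $B=1-\Delta$ with Neumann conditions. For $s\ge0$ put $V^s=\operatorname{dom}A^{s/2}$ and $N^s=\operatorname{dom}B^{s/2}$, with duals $V^{-s}$ and $N^{-s}$. The norms $\|A^{s/2}\cdot\|_{L^2}$ and $\|B^{s/2}\cdot\|_{L^2}$ are both written $\|\cdot\|_s$, and $\|\cdot\|_0$ always denotes the $L^2$ norm.

Thus $V^0,V^1,V^2$ are the usual solenoidal subspaces of $L^2$, $H^1_0$ and $H^2\cap H^1_0$. The space $N^k$ is $H^k$ for $k=0,1$. It carries the condition $\partial_n\varphi=0$ for $k=2,3$, and also $\partial_n\Delta\varphi=0$ for $k=4,5$.

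We write $(\cdot,\cdot)$ for the $L^2(\Omega)$ product and $\langle\cdot,\cdot\rangle$ for the dualities extending it. We abbreviate $L^2(0,T;Z)$ to $L^2(Z)$, and similarly for other spaces. A dot denotes $\partial_t$. Set

$$
\mathbb V=V^1\times N^5,\qquad \mathbb H=V^0\times N^2,\qquad \mathbb V'=V^{-1}\times N^{-1},
$$
$$
W=L^2(\mathbb V)\cap H^1(\mathbb V')\ \subset\ X=L^2(\mathbb V)\cap C(\mathbb H).
$$

A *solution* of (1) is a $y\in W$ with $y(0)=y_0$ that satisfies the two evolution equations tested with $V^1\times N^1$.

**Theorem 1 (the state).**

(i) *For every $(u,y_0)\in L^2(V^{-1})\times\mathbb H$ there is a unique solution. The map*
$$(u,y_0)\mapsto(y,\mu,\omega)\in W\times L^2(N^1)\times\big(C(N^0)\cap L^2(N^3)\big)$$
*is $C^1$, and Lipschitz on bounded sets. The derivative of $y$ in the direction $(h,0)$ is the unique solution $z=(w,\psi)\in W$ of the linearized system with force $h$ and zero initial value.*

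(ii) *If $u\in L^2(Q)^2$ and $y_0\in\mathbb V$, then (1) holds almost everywhere and*
$$
\begin{gathered}
v\in C(V^1)\cap L^2(V^2)\cap H^1(V^0),\qquad p\in L^2(H^1),\\
\varphi\in L^\infty(N^5)\cap L^2(H^6),\qquad\dot\varphi\in L^\infty(N^{-1})\cap L^2(N^2),\\
\mu\in L^\infty(N^1)\cap L^2(N^2),\qquad\omega\in L^\infty(N^3)\cap L^2(H^4).
\end{gathered}
$$
*Here $p$ has mean zero, and all these norms are bounded on bounded sets of data.*

From now on $\nu,\nu',m,m',f,f',\dots$ are evaluated at $\varphi$. The adjoint system of [SW], with their $(v^a,\varphi^a)$ written $(a,b)$, is

$$
\begin{aligned}
&-\dot a+P\big[-\operatorname{div}(2\nu Da)-(v\cdot\nabla)a+(\nabla v)^\top a+b\nabla\varphi\big]=0,\\
&-\dot b-\Delta\omega^a+f'\omega^a+f''\omega\mu^a+r=\alpha_1(\varphi-\varphi_Q),\\
&r=2\nu'Dv:\nabla a+a\cdot\nabla\mu-v\cdot\nabla b+m'\nabla\mu\cdot\nabla b,\\
&\mu^a=-\operatorname{div}(m\nabla b)-a\cdot\nabla\varphi,\qquad\omega^a=-\Delta\mu^a+(f'+\eta)\mu^a,\\
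&a(T)=0,\qquad b(T)=\alpha_2(\varphi(T)-\varphi_\Omega).
\end{aligned}\tag{3}
$$

Here $((\nabla v)^\top a)_i=\sum_ja_j\partial_iv_j$. The operator $\Delta=1-B$ acts in the scale $N^s$, which encodes the Neumann conditions on $\mu^a$ and $\omega^a$. The first two equations hold in $V^0$ and $N^{-3}$. For $m\equiv1$ this is the weak formulation of [SW, Proposition 4.1].

**Theorem 2 (main theorem).** *Let $y_0\in\mathbb H$.*

(i) *$J$ has a minimizer in $U_{\rm ad}$. It is $C^1$ on $L^2(Q)^2$ and, with $\psi$ as in Theorem 1(i),*
$$J'(u)h=\alpha_1\int_Q(\varphi-\varphi_Q)\psi+\alpha_2\int_\Omega(\varphi(T)-\varphi_\Omega)\psi(T)+\alpha_3\int_Qu\cdot h .$$
*Every minimizer $\tilde u$ satisfies $J'(\tilde u)(u-\tilde u)\ge0$ for all $u\in U_{\rm ad}$.*

(ii) *Suppose that $m$ is constant **or** that $y_0\in\mathbb V$. For every $u\in L^2(Q)^2$, system (3) has a unique solution with*
$$
\begin{gathered}
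a\in C(V^1)\cap L^2(V^2)\cap H^1(V^0),\qquad b\in C(N^0)\cap L^2(N^3)\cap H^1(N^{-3}),\\
\mu^a\in L^2(N^1),\qquad\omega^a\in L^2(N^{-1}).
\end{gathered}
$$
*Moreover $\nabla J(u)=\alpha_3u+a$. Hence a minimizer $\tilde u$ and its adjoint state satisfy*
$$\int_Q(\alpha_3\tilde u+a)\cdot(u-\tilde u)\ge0\qquad\text{for all }u\in U_{\rm ad}.\tag{4}$$
*If $\alpha_3>0$, then $\tilde u$ is the $L^2$ projection of $-a/\alpha_3$ onto $U_{\rm ad}$.*

### Previous work and what is new

Signori and Wu [SW, Theorems 2.4 and 2.9–2.12, Corollary 2.7, Proposition 4.1] proved the corresponding statements for $y_0\in\mathbb V$. For the adjoint system and (4) they also require $m\equiv1$, and leave variable mobility to the reader. Theorems 1 and 2 contain all these results. We know of no other proof for this system. Related work treats the equation without fluid [CGSS1] and its coupling with Brinkman flow [Ba, CGSS2].

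The proof in [SW] imports a coupled higher-order estimate and a relative-energy argument from Wu and Yang [WY]. It uses three Galerkin schemes, and separate estimates with nine, eleven and twelve terms for the linearized, remainder and adjoint systems. It also expands three derivatives of a Taylor remainder.

Our main observation is that the linearization is parabolic with constants that depend only on the norm of the state in $X$ (Lemma 4). This simplifies the proof in four ways.

- The same estimate gives uniqueness, stability and solvability of the linearized system.
- The inverse function theorem then gives differentiability and, with the energy identity, existence. There is no approximation scheme and no remainder system.
- The lower-order terms of the adjoint system are absorbed together, mostly by one compact embedding.
- For constant mobility, the main theorem needs no theory of strong solutions. Its proof is complete at the end of Section 4.

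Section 5 proves Theorem 1(ii) by treating $v$ and $\varphi$ one after the other. No result of [SW] or [WY] is used anywhere.

Several ingredients are borrowed. Viewing a parabolic problem as a diffeomorphism of function spaces is classical; see Kuksin [K]. The implicit function theorem is an established tool in phase-field control [CST], and Peralta [P] treats finite-energy data for a fourth-order model. The splitting (7), the lower bound for the energy and the functional $\Lambda$ of Section 5 follow [WY, SW]. The use of the Stokes pressure in Lemma 5 follows [GMT]. Steps 2 and 4 of Section 5 adapt standard arguments for gradient flows [Br].

## 2. A linear lemma

We use the Sobolev and interpolation inequalities, the Helmholtz decomposition, and elliptic regularity for $A$ and $B$. We also use Ladyzhenskaya's inequality $\|g\|_{L^4}^2\le C\|g\|_{L^2}\|g\|_{H^1}$ and the identity $2\|Dw\|_0^2=\|w\|_1^2$ on $V^1$.

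By a *triple* $(\mathcal V,\mathcal H,\mathcal V')$ we mean $(N^{s+\ell},N^s,N^{s-\ell})$ with $\ell>0$, its analogue in the scale $V^s$, or a product of these. The pairing $[g,z]=\langle g,B^sz\rangle$, or $\langle g,A^sz\rangle$, extends the product of $\mathcal H$ and identifies $\mathcal V'$ with the dual of $\mathcal V$. Put
$$\mathcal W=L^2(\mathcal V)\cap H^1(\mathcal V'),\qquad\mathcal X=L^2(\mathcal V)\cap C(\mathcal H).$$
We recall four textbook facts.

- **Lions–Magenes** [LM]. $\mathcal W$ embeds in $\mathcal X$, the space $C^1([0,T];\mathcal V)$ is dense in $\mathcal W$, and $\frac d{dt}(z_1,z_2)_{\mathcal H}=[\dot z_1,z_2]+[\dot z_2,z_1]$ on $\mathcal W$.
- **Aubin–Lions** [S]. $\mathcal W$ embeds compactly in $L^2(\mathcal H)$.
- **Ehrling.** If $\mathcal K$ is a compact linear operator from $\mathcal V$ to a Banach space, then $\|\mathcal Kz\|\le\delta\|z\|_{\mathcal V}+C_\delta\|z\|_{\mathcal H}$ for every $\delta>0$.
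- **Method of continuity** [GT, Theorem 5.2]. If a segment of bounded operators between Banach spaces is uniformly bounded below and one endpoint is onto, then so is the other.

Call a measurable family of bounded operators $L(t):\mathcal V\to\mathcal V'$ *parabolic* if $L=L_0+L_1$, where

$$
\|L_0z\|_{\mathcal V'}\le C\|z\|_{\mathcal V},\qquad[L_0z,z]\ge c\|z\|_{\mathcal V}^2,\qquad\|L_1z\|_{\mathcal V'}\le\delta\|z\|_{\mathcal V}+k_\delta(t)\|z\|_{\mathcal H}.\tag{5}
$$

Here $c>0$, and the last bound must hold for every $\delta>0$ with some $k_\delta\in L^2(0,T)$. We say that such an $L_1$ is of *lower order*. Every family below depends continuously on measurable $\mathbb V$-valued functions of $t$, and so is measurable.

**Lemma 3.** *If $L$ is parabolic, then $z\mapsto(\dot z+Lz,z(0))$ is an isomorphism from $\mathcal W$ onto $L^2(\mathcal V')\times\mathcal H$. With $g=\dot z+Lz$,*

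$$
\|z\|_{\mathcal X}^2\lesssim\|z(0)\|_{\mathcal H}^2+\int_0^T|[g,z]|,\qquad\|z\|_{\mathcal W}\lesssim\|z(0)\|_{\mathcal H}+\|g\|_{L^2(\mathcal V')}.\tag{6}
$$

*The constants depend only on the triple, $c$, $C$ and a bound for $\|k_{c/4}\|_{L^2}$.*

*Proof.* Pairing with $z$ and taking $\delta=c/4$ gives
$$\frac d{dt}\|z\|_{\mathcal H}^2+c\|z\|_{\mathcal V}^2\le2[g,z]+\frac2c\,k_{c/4}^2\|z\|_{\mathcal H}^2 .$$
Gronwall's lemma yields the first bound. Young's inequality and $\dot z=g-Lz$ yield the second.

The bounds are uniform on the segment joining $L$ to the Riesz map $\mathcal V\to\mathcal V'$. On each factor that map is a power of $A$ or $B$, and the problem is solved by expanding in eigenfunctions. The method of continuity finishes the proof. ∎

## 3. The state equation

Eliminating $\omega$ from (1) gives

$$
\mu=\mu(\varphi)=B^2\varphi+\rho(\varphi),\qquad\rho(\varphi)=g_2(\varphi)\Delta\varphi+g_1(\varphi)|\nabla\varphi|^2+g_0(\varphi).\tag{7}
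$$

The functions $g_2=2-\eta-2f'$, $g_1=-f''$ and $g_0(s)=(f'(s)+\eta)f(s)-s$ are $C^2$. System (1) becomes $\dot y+G(y)=(u,0)$, where for $(a,b)\in V^1\times N^1$

$$
\langle G(y),(a,b)\rangle=2(\nu Dv,Da)+(m\nabla\mu,\nabla b)-(v\otimes v,\nabla a)-(\mu\nabla\varphi,a)+(v\cdot\nabla\varphi,b).\tag{8}
$$

We work in the triple $(\mathbb V,\mathbb H,\mathbb V')$, whose pairing is $[g,(w,\psi)]=\langle g,(w,B^2\psi)\rangle$. Unless stated otherwise, constants may depend on an upper bound for $\|y\|_{\mathbb H}$. Dependence on
$$\kappa=1+\|y\|_{\mathbb V}$$
is always displayed. Note that $\kappa\in L^2(0,T)$ when $y\in X$.

**Lemma 4.**

(a) *The maps sending $y\in X$ to $\mu\in L^2(N^1)$, to $\omega\in C(N^0)\cap L^2(N^3)$ and to $G(y)\in L^2(\mathbb V')$ are $C^1$. They and their derivatives are bounded on bounded sets.*

(b) *For $y\in\mathbb V$, the operator $G'(y)$ satisfies (5) with $k_\delta=C_\delta\kappa$. Hence $G'(y(t))$ is parabolic, uniformly for $y$ in bounded subsets of $X$.*

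*Proof.* (a) The space $M=W^{1,4}(\Omega)$ is a Banach algebra with $H^2\subset M\subset C(\overline\Omega)$, and

$$
\|\alpha\beta\|_{H^1}\lesssim\|\alpha\|_M\|\beta\|_{H^1}.\tag{9}
$$

In particular $\|\nabla\varphi\cdot\nabla\psi\|_1\lesssim\|\varphi\|_2\|\psi\|_3$.

For $g\in C^1$, the formula $\nabla g(\varphi)=g'(\varphi)\nabla\varphi$ shows that $\varphi\mapsto g(\varphi)$ is continuous on $C(M)$ and bounded on bounded sets. Now
$$g(\varphi+\psi)-g(\varphi)=\psi\int_0^1g'(\varphi+s\psi)\,ds .$$
So the map is $C^1$ on $C(M)$ if $g\in C^2$, and on $C(\overline Q)$ if $g\in C^1$. In both cases its derivative is bounded on bounded sets. We apply the first statement to $g_0,g_1,g_2,f,f'$ and the second to $\nu,m$.

By (9), each term of (7) is a bounded multilinear function of $y\in X$ and the $g_i(\varphi)\in C(M)$, with values in $L^2(N^1)$. This proves the claim for $\mu$.

Likewise $\nu Dv$, $m\nabla\mu$, $v\otimes v$, $\mu\nabla\varphi$ and $v\cdot\nabla\varphi$ are bounded bilinear expressions with values in $L^2(Q)$. For the last three, use $v\in L^4(Q)$, $\mu\in L^2(L^4)$ and $\nabla\varphi\in C(L^4)$. This proves the claim for $G$.

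Finally, $\omega=-\Delta\varphi+f(\varphi)$ has the stated properties as a map into $C(N^0)\cap L^2(N^1)$. Since $\partial_n\omega=0$ and $B\omega=\mu+(1-\eta-f')\omega$, it has them as a map into $L^2(N^3)$ too.

(b) Applying (a) to functions constant in time shows that $\mu:N^5\to N^1$ and $G:\mathbb V\to\mathbb V'$ are $C^1$. The product rule gives
$$\rho'(\varphi)\psi=g_2\Delta\psi+2g_1\nabla\varphi\cdot\nabla\psi+(g_2'\Delta\varphi+g_1'|\nabla\varphi|^2+g_0')\psi .$$
By (9) and Hölder's inequality,

$$
\|\rho(\varphi)\|_1\lesssim1+\|\varphi\|_3,\qquad\|\rho'(\varphi)\psi\|_1\lesssim\|\psi\|_3+\|\varphi\|_3\|\psi\|_2,\qquad\|\rho'(\varphi)\psi\|_0\lesssim\|\psi\|_2.\tag{10}
$$

Since $\|\varphi\|_5\le\|\nabla B^2\varphi\|_0+\|\varphi\|_4$, the first bound and interpolation give

$$
\|\mu\|_1\lesssim1+\|\varphi\|_5\lesssim1+\|\nabla\mu\|_0.\tag{11}
$$

For $z=(w,\psi)$ put $\theta=\mu'(\varphi)\psi=B^2\psi+\rho'(\varphi)\psi$. Then

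$$
\begin{aligned}
\langle G'(y)z,(a,b)\rangle={}&2(\nu Dw,Da)+(m\nabla\theta,\nabla b)\\
&+(2\nu'\psi Dv-v\otimes w-w\otimes v,\nabla a)+(m'\psi\nabla\mu,\nabla b)\\
&-(\theta\nabla\varphi+\mu\nabla\psi,a)+(w\cdot\nabla\varphi+v\cdot\nabla\psi,b).
\end{aligned}\tag{12}
$$

Define
$$\langle L_0z,(a,b)\rangle=2(\nu Dw,Da)+(m\nabla B^2\psi,\nabla b)+(B^2\psi,b).$$
This operator is bounded, and $[L_0z,z]\ge\min(\nu_*,m_*,1)\|z\|_{\mathbb V}^2$.

In $L_1=G'(y)-L_0$, we bound the coefficients of $\nabla a,\nabla b$ in $L^2$ and those of $a,b$ in $L^{4/3}$. By (10), (11) and Ladyzhenskaya's inequality,

$$
\begin{aligned}
\|m\nabla(\rho'(\varphi)\psi)\|_0+\|\nu'\psi Dv\|_0+\|m'\psi\nabla\mu\|_0&\lesssim\|\psi\|_3+\kappa\|\psi\|_2,\\
\|v\otimes w\|_0&\lesssim(\kappa\|w\|_0\|w\|_1)^{1/2},\\
\|\theta\nabla\varphi\|_{L^{4/3}}+\|B^2\psi\|_{L^{4/3}}&\lesssim\|\psi\|_4,\\
\|\mu\nabla\psi\|_{L^{4/3}}+\|w\cdot\nabla\varphi+v\cdot\nabla\psi\|_{L^{4/3}}&\lesssim\kappa\|z\|_{\mathbb H}.
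\end{aligned}
$$

By interpolation and Young's inequality, each right side is at most $\delta\|z\|_{\mathbb V}+C_\delta\kappa\|z\|_{\mathbb H}$. ∎

### Proof of Theorem 1(i)

**The energy.** Let
$$E(\varphi)=\tfrac12\|\omega\|_0^2+\eta\int_\Omega\big(\tfrac12|\nabla\varphi|^2+F\big).$$
We claim that $E(\varphi)\ge c\|\varphi\|_2^2-C$, with $c>0$ and $C$ independent of $\varphi$.

First, $E\ge\frac14\|\omega\|_0^2-C$. This is clear if $\eta\ge0$. If $\eta<0$, it follows from (2) and
$$E=\tfrac12\|\omega\|_0^2+\tfrac\eta2(\omega,\varphi)+\tfrac{|\eta|}2\int_\Omega(\varphi f-2F).$$
Second, (2) gives $sf(s)/s^2\to+\infty$. Together with $f'\ge-c_F$ and $\|\nabla\varphi\|_0^2\le\|\varphi\|_0\|\Delta\varphi\|_0$, this yields
$$(\omega,B\varphi)=\|\Delta\varphi\|_0^2+\int_\Omega(1+f')|\nabla\varphi|^2+\int_\Omega\varphi f\ \ge\ \tfrac14\|\varphi\|_2^2-C .$$
The claim follows by the Cauchy–Schwarz inequality.

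**A priori bound.** The functional $E$ is $C^1$ on $N^2$, and $E'(\varphi)\psi=(\mu,\psi)$ when $\varphi\in N^5$. Therefore

$$
E(\varphi(t))-E(\varphi(0))=\int_0^t\langle\dot\varphi,\mu\rangle\tag{13}
$$

for $y\in C^1([0,T];\mathbb V)$. By density and Lemma 4(a), this holds for every $y\in W$.

Test the equation of a solution with $(v,\mu)$. The term $(v\otimes v,\nabla v)$ vanishes and the last two terms of (8) cancel, so
$$\frac d{dt}\Big(\tfrac12\|v\|_0^2+E(\varphi)\Big)+\int_\Omega\big(2\nu|Dv|^2+m|\nabla\mu|^2\big)=\langle u,v\rangle .$$
This bounds $y$ in $C(\mathbb H)$, $v$ in $L^2(V^1)$ and $\nabla\mu$ in $L^2(Q)$, in terms of the data alone. Then (11) bounds $y$ in $X$, and Lemma 4(a) bounds $\dot y$. Thus solutions with bounded data are bounded in $W$.

**Uniqueness and stability.** The difference $z=y_1-y_2$ of two solutions satisfies

$$
\dot z+Lz=(u_1-u_2,0),\qquad L=\int_0^1G'(y_2+sz)\,ds.\tag{14}
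$$

By Lemma 4(b) and the a priori bound, $L$ is parabolic, uniformly for bounded data. By (6), solutions are unique, and on bounded sets they depend on the data in a Lipschitz way in $W$.

**Existence and differentiability.** Let $\mathcal D\subset L^2(V^{-1})\times\mathbb H$ be the set of data for which a solution exists.

- It contains $0$, because $G(0)=0$.
- It is closed. Solutions with convergent data are Cauchy in $W$ by stability, and $G$ is continuous.
- It is open. The map $y\mapsto(\dot y+G(y),y(0))$ from $W$ to $L^2(\mathbb V')\times\mathbb H$ is $C^1$, and Lemmas 3 and 4 show that its derivative is invertible everywhere. By the inverse function theorem it is a local $C^1$ diffeomorphism.

Hence $\mathcal D$ is the whole space. By uniqueness, the solution map is locally a restriction of one of these $C^1$ inverses. Its derivative $z$ in the direction $(h,0)$ is the unique solution of the linearized system

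$$
\dot z+G'(y)z=(h,0),\qquad z(0)=0.\tag{15}
$$

The claims about $\mu$ and $\omega$ follow from Lemma 4(a). ∎

## 4. The control problem

### Proof of Theorem 2(i)

Take a minimizing sequence $u_n$. The states $y_n$ are bounded in $W$. Along a subsequence, $u_n\rightharpoonup\tilde u\in U_{\rm ad}$, and $v_n$ converges in $L^2(Q)$ by Aubin–Lions. The first bound in (6), applied to (14), gives
$$\|y_n-y_k\|_X^2\lesssim\|u_n-u_k\|_{L^2(Q)}\|v_n-v_k\|_{L^2(Q)}\to0 .$$
So $y_n$ converges in $X$. Since $G$ is continuous on $X$, the limit is the state of $\tilde u$. Weak lower semicontinuity of the norm gives $J(\tilde u)\le\liminf J(u_n)$.

The other claims follow from Theorem 1(i), the chain rule and the convexity of $U_{\rm ad}$. ∎

### The adjoint system

**Lemma 5.** *Let $y\in X$. Then $a\mapsto-P\operatorname{div}(2\nu Da)$ is parabolic in the triple $(V^2,V^1,V^0)$. The maps $a\mapsto P[(Da)v]$ and $a\mapsto P[(v\cdot\nabla)a]$ are of lower order there. The constants are uniform on bounded subsets of $X$.*

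*Proof.* Write $-\Delta a=Aa-\nabla\pi$ with $\pi$ of mean zero, so that $\|\pi\|_1\lesssim\|a\|_2$. Since $P\nabla(\nu\pi)=0$,
$$-P\operatorname{div}(2\nu Da)=P(\nu Aa)+P\big[\pi\nabla\nu-2(Da)\nabla\nu\big].$$
The first term is bounded, and coercive because $(\nu Aa,Aa)\ge\nu_*\|a\|_2^2$.

As $\nabla\nu$ is bounded in $L^4$, the second term has $L^2$ norm $\lesssim\|\pi\|_{L^4}+\|\nabla a\|_{L^4}$. The maps $a\mapsto\pi$ and $a\mapsto\nabla a$ are compact from $V^2$ to $L^4$. So this term is of lower order by Ehrling's lemma.

Finally, $\|v\|_{L^4}\|\nabla a\|_{L^4}\lesssim(\kappa\|a\|_1\|a\|_2)^{1/2}$. ∎

### Proof of Theorem 2(ii)

The hypothesis is used only through

$$
m'\nabla\mu\in L^\infty(L^2).\tag{16}
$$

This is trivial if $m$ is constant. If $y_0\in\mathbb V$, it follows from Theorem 1(ii), whose proof does not use Theorem 2.

**The adjoint operator.** Let $q=(a,b)\in V^2\times N^3$. Since $\nabla m$ and $\nabla\varphi$ are bounded in $H^1$, (9) gives $\|\mu^a\|_1\lesssim\|a\|_2+\|b\|_3$. Also $\|\omega^a\|_{-1}\lesssim\|\mu^a\|_1$.

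Differentiating the third line of (1) gives, for $\psi\in N^5$,
$$\mu'(\varphi)\psi=(-\Delta+f'+\eta)(-\Delta+f')\psi+f''\omega\psi,$$
where $(-\Delta+f')\psi\in N^2$. Therefore

$$
\begin{aligned}
\langle-\Delta\omega^a+f'\omega^a+f''\omega\mu^a,\psi\rangle&=(\mu^a,\mu'(\varphi)\psi)\\
&=(\nabla\mu^a,\nabla B\psi)+(\mu^a,B\psi+\rho'(\varphi)\psi).
\end{aligned}\tag{17}
$$

By density, the first and last expressions agree for all $\psi\in N^3$. Moreover
$$-(v\cdot\nabla)a+(\nabla v)^\top a=-2(Da)v+\nabla(a\cdot v).$$
So the equations in (3) read $-\dot q+Kq=(0,\alpha_1(\varphi-\varphi_Q))$, where $K=(K_1,K_2)$ and

$$
\begin{aligned}
K_1q&=P\big[-\operatorname{div}(2\nu Da)-2(Da)v+b\nabla\varphi\big],\\
\langle K_2q,\psi\rangle&=(\nabla\mu^a,\nabla B\psi)+(\mu^a,B\psi+\rho'(\varphi)\psi)+\int_\Omega r\psi .
\end{aligned}
$$

**Solvability.** We show that $K$ is parabolic in the triple
$$(V^2\times N^3,\ V^1\times N^0,\ V^0\times N^{-3}).$$
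Put $n(q)=\|a\|_{W^{1,4}}+\|b\|_{W^{2,4}}$. The embedding $H^2\subset W^{1,4}$ is compact, so by Ehrling's lemma any term bounded by $Cn(q)+C\kappa\|a\|_1$ is of lower order.

Lemma 5 and the bound $\|b\nabla\varphi\|_0\lesssim n(q)$ take care of $K_1$.

As the principal part of $K_2$ take the form $(m\nabla Bb,\nabla B\psi)+(Bb,B\psi)$, which is bounded and coercive on $N^3$. We have
$$\nabla\mu^a-m\nabla Bb=-m\nabla b-\Delta b\,\nabla m-\nabla(\nabla m\cdot\nabla b+a\cdot\nabla\varphi).$$
Thus (9), (11) and (16) give
$$\|\nabla\mu^a-m\nabla Bb\|_0+\|\mu^a\|_0+\|Bb\|_0\lesssim n(q),\qquad\|r\|_{L^1}\lesssim\kappa\|a\|_1+n(q),$$
where the last constant also depends on the norm in (16). By (10) and $N^3\subset L^\infty$, the rest of $K_2$ is of lower order.

Lemma 3, with time reversed, now gives a unique solution of (3) with the stated regularity.

**Duality.** For $z=(w,\psi)\in\mathbb V$ we have
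$$\langle G'(y)z,q\rangle=\langle Kq,z\rangle .$$
Indeed, the terms of (12) that contain $w$ add up to $(K_1q,w)$. Those that contain $\theta$ add up to $(\mu^a,\theta)$, which is (17). The others add up to $\int_\Omega r\psi$, because $a$ and $v$ are solenoidal and vanish on $\partial\Omega$.

Let $z$ solve (15) and let $q$ solve (3). Both lie in the space $\mathcal W$ of the triple $(V^1\times N^3,\,V^0\times N^0,\,V^{-1}\times N^{-3})$. Hence
$$\frac d{dt}(z,q)=\langle\dot z,q\rangle+\langle\dot q,z\rangle=(h,a)-\alpha_1(\varphi-\varphi_Q,\psi).$$
Integrating over $(0,T)$ and using the formula in (i), we obtain
$$J'(u)h=\int_Q(\alpha_3u+a)\cdot h .$$
This proves (4). For $\alpha_3>0$, inequality (4) is the variational characterization of the projection of $-a/\alpha_3$. ∎

## 5. Strong solutions: proof of Theorem 1(ii)

Let $u\in L^2(Q)^2$ and $y_0\in\mathbb V$, and let $y\in W$ be the solution. Constants may now depend on the norms of these data.

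**Step 1: the velocity.** The field $v$ solves the linear problem
$$\dot w+P\big[-\operatorname{div}(2\nu Dw)+(v\cdot\nabla)w\big]=P(\mu\nabla\varphi+u)\in L^2(V^0),\qquad w(0)=v_0\in V^1 .$$
The operator is parabolic in $(V^2,V^1,V^0)$ by Lemma 5. Its weak form is parabolic in $(V^1,V^0,V^{-1})$, by the bound on $v\otimes w$ in Lemma 4. Existence in the first triple and uniqueness in the second give
$$v\in C(V^1)\cap L^2(V^2)\cap H^1(V^0).$$
All terms of the momentum equation other than $\nabla p$ now lie in $L^2(Q)$. The Helmholtz decomposition supplies $p\in L^2(H^1)$.

**Step 2: time regularity for $t>0$.** For small $\tau>0$, let $\psi(t)=\varphi(t+\tau)-\varphi(t)$ on $(0,T-\tau)$. Then
$$\dot\psi+L\psi=e,\qquad e(t)=-(v(t+\tau)-v(t))\cdot\nabla\varphi(t+\tau),$$
where $L$ is the second diagonal block of $\int_0^1G'(v,\varphi+s\psi)\,ds$. By Lemma 4(b), $L$ is parabolic in $(N^5,N^2,N^{-1})$, uniformly in $\tau$.

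The function $t\psi$ vanishes at $t=0$ and satisfies $(\partial_t+L)(t\psi)=\psi+te$. The right side is $O(\tau)$ in $L^2(N^{-1})$, because $\varphi\in H^1(N^{-1})$, $v\in H^1(V^0)$ and $\nabla\varphi\in C(L^4)$. By (6),
$$\|t\psi\|_{L^2(0,T-\tau;N^5)}\lesssim\tau .$$
Hence $\varphi\in H^1(s,T;N^5)$ for every $s>0$. By the chain rule, $\mu\in H^1(s,T;N^1)$ and $\dot\mu=\mu'(\varphi)\dot\varphi$.

**Step 3: the estimate for $\mu$.** Put $j=m\nabla\mu-\varphi v$, so that $\langle\dot\varphi,b\rangle=-(j,\nabla b)$ for $b\in N^1$. Since $\|\varphi v\|_0$ is bounded, we can choose $C_0$ so that
$$\Lambda=\tfrac12(m\nabla\mu,\nabla\mu)-(\varphi v,\nabla\mu)+C_0$$
is comparable to $1+\|\nabla\mu\|_0^2$. Then $\int_0^T\Lambda\lesssim1$ and $\|\dot\varphi\|_{-1}^2\lesssim\Lambda$.

By Steps 1 and 2, $\Lambda$ is locally absolutely continuous on $(0,T]$. Using $(j,\nabla\dot\mu)=-(\dot\varphi,\dot\mu)$, we find
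$$
\begin{aligned}
\dot\Lambda+(\mu'(\varphi)\dot\varphi,\dot\varphi)&=\tfrac12(m'\dot\varphi\nabla\mu,\nabla\mu)-(\dot\varphi v+\varphi\dot v,\nabla\mu)\\
&\lesssim(\|\dot\varphi\|_2+\|\dot v\|_0)\,\Lambda .
\end{aligned}
$$
By (10) and interpolation, every $\psi\in N^5$ satisfies

$$
(\mu'(\varphi)\psi,\psi)\ge\|\psi\|_2^2-C\|\psi\|_2\|\psi\|_0\ge\tfrac12\|\psi\|_2^2-C\|\psi\|_{-1}^2.\tag{18}
$$

Thus $\dot\Lambda+\frac14\|\dot\varphi\|_2^2\lesssim\Lambda^2+\|\dot v\|_0^2$. Since $\int_0^T\Lambda\lesssim1$, Gronwall's lemma gives, uniformly in $s>0$,

$$
\sup_{[s,T]}\Lambda+\int_s^T\|\dot\varphi\|_2^2\lesssim1+\Lambda(s).\tag{19}
$$

**Step 4: the initial time.** Let $\mu_0=\mu(\varphi_0)\in N^1$ and $d=\varphi(t)-\varphi_0$. Then $\|d\|_{-1}^2\le t\int_0^t\|\dot\varphi\|_{-1}^2\lesssim t$. Taylor's formula and (18) give
$$E(\varphi(t))-E(\varphi_0)-(\mu_0,d)=\int_0^1(1-\sigma)\big(\mu'(\varphi_0+\sigma d)d,d\big)\,d\sigma\ge-Ct .$$
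By (13), the left side equals
$$-\int_0^t(j,\nabla\mu-\nabla\mu_0)\le Ct-\frac{m_*}2\int_0^t\|\nabla\mu\|_0^2 .$$
Hence $\int_0^t\Lambda\lesssim t$, and so $\Lambda(s_n)\lesssim1$ along some sequence $s_n\downarrow0$. Now (19) and (11) give
$$\mu\in L^\infty(N^1),\qquad\varphi\in L^\infty(N^5),\qquad\dot\varphi\in L^\infty(N^{-1})\cap L^2(N^2).$$

**Step 5: elliptic regularity.** We now have $\nabla m\in L^\infty(Q)$ and $f(\varphi)\in L^\infty(H^4)$. The latter gives $\omega\in L^\infty(N^3)$. Testing the equation for $\varphi$ with $b/m$ gives
$$(\nabla\mu,\nabla b)=\big(m^{-1}(\nabla m\cdot\nabla\mu-\dot\varphi-v\cdot\nabla\varphi),\,b\big)\qquad(b\in N^1).$$
The function paired with $b$ lies in $L^2(Q)$, so $\mu\in L^2(N^2)$.

Next, $B\omega=\mu+(1-\eta-f')\omega\in L^2(H^2)$, so $\omega\in L^2(H^4)$. Finally, $B\varphi=\omega+\varphi-f(\varphi)\in L^2(H^4)$, so $\varphi\in L^2(H^6)$.

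With this regularity, (1) holds almost everywhere. Every bound obtained depends on the data only through their norms. ∎

## Appendix: remark after Lemma 4

Continuity of $F^{(5)}$ is used only in Lemma 4(a), to make $\varphi\mapsto g_1'(\varphi)=-F^{(4)}(\varphi)$ continuous on $M=W^{1,4}(\Omega)$. Marcus and Mizel [MM] proved that composition with any locally Lipschitz function is continuous on $W^{1,4}(\Omega)$ when $\Omega\subset\mathbb R^2$ is smooth and bounded. So both theorems hold, with the same proofs, if $F^{(5)}$ exists and is merely locally bounded.
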